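\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[top=25mm,bottom=25mm,left=20mm,right=20mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\ud}{{\rm d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title[Densities of isotropic convolution semigroups]{Asymptotic behavior of densities of isotropic convolution semigroups, uniformly in time}
\author{Claude}
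\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find asymptotic formulas, covering all times, for the densities of isotropic convolution semigroups on $\RR^d$ whose L\'evy density varies regularly at infinity or at the origin with index $-d-\alpha$, for any $\alpha\geq0$. We also determine exactly when the assumption of unimodality can be dropped.
\end{abstract}

\maketitle

\section{Introduction}
The behavior of the densities of a convolution semigroup for large and for small values of the space variable is a classical subject. The aim of this paper is to describe it, for all times, for isotropic semigroups on $\RR^d$ with a regularly varying L\'evy density.

The model case is the stable density $p_\alpha(t,x)$, whose Fourier transform is $e^{-t|\xi|^\alpha}$. For $\alpha\in(0,2)$, P\'olya \cite{polya} and Blumenthal and Getoor \cite{bg} showed that
\begin{equation}\label{eq:bg}
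\lim_{t|x|^{-\alpha}\to0}\frac{p_\alpha(t,x)}{t|x|^{-d-\alpha}}=\calA_{d,\alpha}
=\alpha2^{\alpha-1}\pi^{-d/2-1}\sin\Big(\frac{\alpha\pi}2\Big)\Gamma\Big(\frac\alpha2\Big)\Gamma\Big(\frac{d+\alpha}2\Big).
\end{equation}
Let $\mathbf X$ be an isotropic L\'evy process with density $p(t,x)$, L\'evy--Khintchine exponent $\psi$, L\'evy measure $\nu$ and Gaussian coefficient $\eta$. Let $\ee$ stand for either $0$ or $\infty$. Cygan, Grzywny and Trojan \cite[Theorems 4--7]{cgt} proved that if $\mathbf X$ is \emph{unimodal}, then the limit
\begin{equation}\label{eq:cgt}
\lim_{\substack{|x|\to\ee\\ t\psi(1/|x|)\to0}}\frac{p(t,x)}{t|x|^{-d}\psi(1/|x|)}
\end{equation}
exists in $(0,\infty)$ if and only if $r\mapsto\psi(1/r)$ varies regularly at $\ee$ with index $-\alpha\in(-2,0)$. The limit is then $\calA_{d,\alpha}$, and $p(t,x)\sim t\nu(x)$ in the same range.\footnote{We write $A\sim B$ if $A/B\to1$, $A\lesssim B$ if $A\leq CB$ for a constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$.}

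Other indices were treated later. For $\alpha=0$, Grzywny, Ryznar and Trojan \cite{grt} obtained $p(t,x)\sim t\nu(x)$ in the range of \eqref{eq:cgt}. They also obtained $p(t,x)\sim t\nu(x)e^{-t\psi(1/|x|)}$ as $t,x\to0$, provided that $|x|^d\nu(x)$ is bounded. Kim and Mimica \cite{km} reached L\'evy densities of index $-d-\alpha$ with $\alpha<4$, proving $p(t,x)\sim t\nu(x)$ when $t\psi(1/|x|)^2=o(|x|^d\nu(x))$. All these results assume unimodality and cover only a part of the time axis. See \cite[Section 3]{survey} for an overview, \cite{bgr,ckk} for two-sided estimates, and \cite{ks,wx} for asymptotics at infinity without isotropy, for fixed times and in the region $x\gtrsim t$, respectively.

We remove the restrictions on the index and on the time, and we replace unimodality by an optimal condition. Our hypothesis on the jumps is local.
\begin{itemize}
\item[(R)] In a punctured neighborhood of $\ee$ the measure $\nu$ has a density $\nu(x)=\nu(|x|)$, and $r\mapsto\nu(r)$ varies regularly at $\ee$ with index $-d-\alpha$ for some $\alpha\geq0$.
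\end{itemize}
We put $\beta=2$ if $\ee=0$ and $\eta>0$, and $\beta=\min\{\alpha,2\}$ otherwise. The substitute for unimodality is the following.
\begin{itemize}
\item[(D)] If $\ee=\infty$, then $d\geq2$. If $\ee=0$, then $d\geq3$ or $\liminf_{u\to\infty}u^{-1/d}\psi(u)>0$.
\end{itemize}
We call $\mathbf X$ \emph{admissible} if it satisfies (R) and is either unimodal or satisfies (D). Under (D), the part of $\nu$ away from $\ee$ is an arbitrary isotropic measure, possibly singular. The processes in the three results quoted above are admissible.

Suppose that $\mathbf X$ is admissible and $\beta>0$. Let $a_t$ be the natural scale, given by $t\psi(1/a_t)=1$, and let $\rho=\max\{|x|,a_t\}$. We prove that (see Theorem \ref{thm:pos})
\begin{equation}\label{eq:pos}
p(t,x)\sim p_\beta\big(t\rho^\beta\psi(1/\rho),x\big)+\ind{\beta=2}\,t\nu(\rho).
\end{equation}
This holds uniformly in $t>0$ as $|x|\to\infty$ if $\ee=\infty$, and as $t+|x|\to0$ if $\ee=0$. In the latter case the remaining times are covered by $p(t,x)\sim p(t,0)$, see Remark \ref{rem:srl}. For $\beta=2$, formula \eqref{eq:pos} gives the exact range in which $p(t,x)\sim t\nu(x)$ (see Corollary \ref{cor:range}). The smallness condition of \cite{km} is replaced by a logarithmic one.

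For $\beta=0$ there is no scaling limit, and the answer has a different form. Let $\omega$ be the area of the unit sphere and let $\theta=\omega t|x|^d\nu(x)$. We prove that, as $|x|\to\ee$ and uniformly in $t>0$ (see Theorem \ref{thm:zero}),
\begin{equation}\label{eq:zero}
p(t,x)\sim\frac1{(2\pi)^d}\int_{|\xi|\leq1/|x|}\big(e^{-t\psi(\xi)}-e^{-t\psi(1/|x|)}\big)_+\,\ud\xi
+|x|^{-d}e^{-t\psi(1/|x|)}\,\Phi(\theta\wedge d),
\end{equation}
where $\Phi$ is the explicit function \eqref{eq:Phi}. The asymptotics of \cite{grt} quoted above belong to the case $\theta\to0$. In general one sees a Riesz kernel of order $\theta$, competing with the paths that go far away and come back. These paths take over at the latest when $\theta$ reaches $d$ (see Corollary \ref{cor:riesz}).

Condition (D) is optimal. Whenever it fails, one can change the process away from $\ee$ so that the formulas become false (see Theorem \ref{thm:sharp}). We also show that for $d\geq3$, and at infinity for $d\geq2$, the characterization of \eqref{eq:cgt} by regular variation extends to all isotropic processes, once it is stated in terms of $\nu$ (see Theorem \ref{thm:equiv}).

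Some parts of this picture have predecessors. For unimodal processes with $\beta\in(0,2)$, formula \eqref{eq:pos} combines \eqref{eq:cgt} with a standard local limit theorem. The sum of a Gaussian term and a one-jump term is familiar for random walks on the line, from the work of Nagaev \cite{nagaev}, Rozovskii \cite{roz} and, in local form, Berger, Birkner and Yuan \cite{bby}. We use their method of truncation and exponential tilting. A one-sided analogue of the case $\theta\to0$ of \eqref{eq:zero} is due to Alexander and Berger \cite{ab}, and Riesz kernels appear as heat kernels of the logarithmic Laplacian in \cite{cv}. As in \cite{cgt,grt}, for $\beta=0$ we first find the asymptotics of averages of $p$. The passage to pointwise values, which there rests on monotonicity, is based here on the smoothing effect of isotropy (Lemmas \ref{lem:small} and \ref{lem:large}) and on a slow oscillation estimate. Our use of the Drasin--Shea theorem follows \cite{cgt}. We obtain no rates of convergence, and we do not treat $\ee=0$ with $\alpha<0$, where $\nu$ is finite.

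\section{Preliminaries}
Throughout, $\mathbf X=(X_t:t\geq0)$ is a L\'evy process in $\RR^d$ with $\EE e^{i\sprod{\xi}{X_t}}=e^{-t\psi(\xi)}$, where
\[
\psi(\xi)=\eta|\xi|^2+\int_{\RR^d}\big(1-\cos\sprod{\xi}{y}\big)\,\nu(\ud y)
\]
and $\nu$ is invariant under orthogonal maps. Radial functions are identified with their profiles. The process is \emph{unimodal} if $\nu$ has a radially non-increasing density. By \cite{wat}, this is equivalent to the unimodality of the laws of $X_t$.

The law of $X_t$ need not be absolutely continuous, so we set
\[
p(t,x)=\limsup_{u\to0^+}\frac{\PP(X_t\in B(x,u))}{|B(x,u)|},
\]
and we use the same convention for other measures. On an open set where $p(t,\cdot)$ is locally bounded, the law of $X_t$ is absolutely continuous with density $p(t,\cdot)$. The estimates of densities below are proved almost everywhere in a neighborhood of the point $x$, and hence they apply to the value at $x$. We write $B_u=B(0,u)$.

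Let $J(|\xi|)$ be the characteristic function of the uniform distribution on the unit sphere. Then $\psi(u)=\eta u^2+\int(1-J(u|y|))\,\nu(\ud y)$, and
\begin{equation}\label{eq:J}
0\leq1-J(u)\leq\frac{u^2}{2d},\qquad\Big|1-J(u)-\frac{u^2}{2d}\Big|\leq u^4,\qquad|J(u)|\lesssim u^{-(d-1)/2}.
\end{equation}
For $r>0$ we put
\[
V(r)=\eta+\frac1{2d}\int_{|y|\leq r}|y|^2\,\nu(\ud y),\qquad\Lambda(r)=\nu(\{|y|>r\}),\qquad h(r)=\frac{2dV(r)}{r^2}+\Lambda(r).
\]
Then $\psi(1/r)\leq2h(r)$ and $\PP(|X_t|>r)\leq th(r)$.

\subsection{Regular variation}
A positive measurable function $f$ varies regularly at $\ee$ with index $\iota$ if $f(\lambda r)/f(r)\to\lambda^\iota$ as $r\to\ee$, for every $\lambda>0$. We freely use the local uniformity of this convergence, Karamata's theorem on integrals of $f$, and Potter's bounds: for each $\delta>0$,
\[
f(\lambda r)\lesssim f(r)\,\lambda^\iota\max\{\lambda,\lambda^{-1}\}^\delta\qquad\text{when $r$ and $\lambda r$ are near }\ee,
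\]
see \cite[Section 1.5]{bgt}.

Under (R) we write $\ell(r)=\omega r^d\nu(r)$. We fix $R>0$ such that $\nu$ has a density, locally bounded away from zero and infinity, on $\{|y|\geq R\}$ if $\ee=\infty$, and on $\{0<|y|\leq4R\}$ if $\ee=0$. Since $\nu$ has an absolutely continuous component, $\inf_{u\geq\delta}\psi(u)>0$ for every $\delta>0$.

\begin{lemma}\label{lem:psi}
Assume {\rm(R)} and $\beta>0$. Then $r\mapsto\psi(1/r)$ varies regularly at $\ee$ with index $-\beta$, and $\psi(1/r)\asymp h(r)$ near $\ee$. Moreover:
\begin{enumerate}
\item[(i)] if $\beta<2$, then $\nu(r)\sim\calA_{d,\beta}\,r^{-d}\psi(1/r)$;
\item[(ii)] if $\beta=2$, then $V$ varies slowly, $\gamma(r)=r^{d+2}\nu(r)/V(r)\to0$, and there is $c_0>0$ such that near $\ee$
\[
\calE(r):=r^{-2}\int_{|y|\leq r}|y|^4\,\nu(\ud y)+r^2\Lambda(r)\leq\gamma(r)^{c_0}V(r),\qquad|r^2\psi(1/r)-V(r)|\leq2\calE(r).
\]
\end{enumerate}
\end{lemma}
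\begin{proof}
Let $\beta<2$. Karamata's theorem gives $h\asymp\ell$. The Gaussian part and the part of $\nu$ away from $\ee$ contribute to $\psi(1/r)$ only $O(r^{-2})$ if $\ee=\infty$, and $O(1)$ if $\ee=0$. By Potter's bounds and dominated convergence,
\[
\frac{\psi(1/r)}{\ell(r)}\to\int_0^\infty(1-J(u))u^{-1-\beta}\,\ud u=\frac1{\omega\calA_{d,\beta}}.
\]
Let $\beta=2$. The last inequality in (ii) follows from \eqref{eq:J}. If $\alpha=2$, Karamata's theorem shows that $V$ varies slowly and that $\calE(r)\asymp r^2\ell(r)=o(V(r))$, so $c_0=1/2$ will do. Otherwise either $\ee=\infty$ and $\alpha>2$, or $\ee=0$, $\alpha<2$ and $\eta>0$. In both cases $V$ has a positive limit, $\calE(r)\leq e^{-c|\log r|}$ for some $c>0$, and $\log(1/\gamma(r))\sim|\alpha-2|\,|\log r|$. This proves (ii). The first assertions of the lemma follow from (i) and (ii).
\end{proof}

If $\beta=0$, then $\psi(u)\leq2h(1/u)\lesssim u^{1/4}$ for large $u$ when $\ee=0$. Thus an admissible process with $\beta=0$ is unimodal, or $d\geq2$ and $\ee=\infty$, or $d\geq3$.

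\begin{lemma}\label{lem:pi}
Let $\mathbf X$ be admissible with $\beta=0$. As $r\to\ee$, we have $V(r)\sim r^2\ell(r)/(4d)$ and
\begin{equation}\label{eq:pi}
\psi(1/r)=\Lambda(r)+(b_d+o(1))\ell(r),\qquad\frac{\psi(\lambda/r)-\psi(1/r)}{\ell(r)}\to\log\lambda,
\end{equation}
locally uniformly in $\lambda\in(0,\infty)$, where $b_d=\int_0^1(1-J(u))\frac{\ud u}u-\int_1^\infty J(u)\frac{\ud u}u$. Moreover, there is $u_0>0$ such that for $r$ near $\ee$:
\begin{enumerate}
\item[(i)] $0\leq\psi(\lambda/r)-\psi(1/r)\lesssim\lambda^2\ell(r)$ for all $\lambda\geq2$;
\item[(ii)] $\psi(\lambda/r)\leq\psi(1/r)$ for all $\lambda\leq1/2$, except possibly when $\ee=0$ and $\lambda\leq u_0r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The claim on $V$ is Karamata's theorem. Next, for each $A\geq1$,
\begin{equation}\label{eq:tailJ}
\limsup_{r\to\ee}\,\sup_{\lambda\geq1}\frac1{\ell(r)}\Big|\int_{|y|>Ar}J(\lambda|y|/r)\,\nu(\ud y)\Big|\leq CA^{-1/4}.
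\end{equation}
For $d\geq2$ this follows from $|J(u)|\lesssim u^{-1/2}$ and Potter's bounds, since for $\ee=0$ the set $\{|y|>R\}$ contributes $O(r^{1/2})$ to the integral. For $d=1$ the density $\nu$ is monotone, and by the second mean value theorem the integral is $O(r\nu(Ar))$.

We split the integral defining $\psi(1/r)$ at $|y|=r$ and $|y|=Ar$, use dominated convergence on the first two pieces and \eqref{eq:tailJ} on the third, and let $A\to\infty$. This gives the first formula in \eqref{eq:pi}. The second follows, because $\Lambda(r/\lambda)-\Lambda(r)=\int_{r/\lambda}^r\ell(u)\frac{\ud u}u$.

By \eqref{eq:J} and \eqref{eq:tailJ}, $\psi(\lambda/r)\leq\lambda^2V(r)/r^2+\Lambda(r)+C\ell(r)$ for $\lambda\geq1$, which yields the upper bound in (i). By \eqref{eq:pi}, there is $u_0$ such that $\psi(\lambda u)\geq\psi(u)$ for $\lambda\in[2,4]$ and all $u\geq u_0$ (if $\ee=0$) or all $u\leq u_0$ (if $\ee=\infty$). By iteration, $\psi(u')\geq\psi(u)$ whenever $u'\geq2u$ and both points lie in this range. This proves the remaining claims, if for $\ee=\infty$ we also note that $\psi(1/r)\to0$ while $\inf_{u\geq u_0}\psi(u)>0$.
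\end{proof}

\section{Small and large jumps}
Our first estimate shows that, outside dimension one, isotropy alone controls the density of the small jumps.

\begin{lemma}\label{lem:small}
Let $W$ be an isotropic infinitely divisible vector whose L\'evy measure $N$ is supported in $\{|y|\leq\varrho\}$, and let $v=\EE|W|^2$. For every integer $M\geq1$ there is $C=C(d,M)$ such that
\[
\PP(|W|\geq u)\leq C(v/u^2)^M\qquad\text{for }u\geq C\varrho.
\]
If $d\geq2$ or $N$ is unimodal, then on $\{|x|>C\varrho\}$ the law of $W$ has a density bounded by $C|x|^{-d}(v/|x|^2)^M$.
\end{lemma}
\begin{proof}
Write $W=G+\sum_ir_iU_i$. Here $G$ is Gaussian with exponent $g|\xi|^2$, the numbers $r_1\geq r_2\geq\dots$ are the points of a Poisson process on $(0,\varrho]$, completed by zeros if necessary, and the $U_i$ are identically distributed. All these objects are independent. We take $U_i$ uniform on the unit sphere, with one exception. If $d=1$ and $N$ is unimodal, then $N$ is a mixture of uniform distributions on symmetric intervals, and we take $U_i$ uniform on $[-1,1]$.

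Put $T_j=\sum_{i\geq j}r_i^2$, so that $g+\EE T_1\leq3v$. Summing over one index at a time, we see that
\begin{equation}\label{eq:sym}
T_j^j\leq T_1T_2\cdots T_j\leq\sum_{i_1,\dots,i_j\text{ distinct}}r_{i_1}^2\cdots r_{i_j}^2.
\end{equation}
For a Poisson process the right-hand side has expectation $(\EE T_1)^j$. Let $k=\max\{M,2d+1\}$ and $T=g+T_{2k}$. By the binomial formula, $\EE T^M\leq(3v)^M$.

Now condition on $(r_i)$. Write $W=W'+W''$, where $W'$ and $W''$ collect the odd and the even indices, respectively, and each contains an independent half of the Gaussian part. The terms with $i<2k$ have total length at most $2k\varrho$. Applying Hoeffding's inequality to the others, we get
\begin{equation}\label{eq:hoef}
\PP\big(|Z|\geq u\mid(r_i)\big)\leq2d\,e^{-cu^2/T}\qquad\text{for }Z\in\{W,W',W''\},\ u\geq4k\varrho.
\end{equation}
Taking expectations proves the first claim.

Under the additional assumption, $|\EE e^{i\sprod{\xi}{U_1}}|\leq(1+c|\xi|^2)^{-1/4}$ for some $c>0$. We apply \eqref{eq:sym} with $j=k$ to the odd and to the even subsequence, whose $k$-th tail sums are at least $T_{2k}/2$. It follows that the conditional characteristic functions of $W'$ and $W''$ are bounded by
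\[
e^{-g|\xi|^2/2}\big(1+c'(T_{2k}|\xi|^2)^k\big)^{-1/4}.
\]
As $k>2d$, both vectors have conditional densities bounded by $CT^{-d/2}$ when $T>0$. If $W'+W''=x$, then one of the summands has length at least $|x|/2$. By \eqref{eq:hoef}, for $|x|>8k\varrho$ the conditional density of $W$ at $x$ is therefore at most
\[
CT^{-d/2}e^{-c|x|^2/(4T)}\leq C'|x|^{-d}(T/|x|^2)^M.
\]
When $T=0$ the conditional law does not charge this region. It remains to take expectations.
\end{proof}

Assume (R). Let $r=|x|$ be near $\ee$, let $\eps\in(0,1/4]$, and put $\chi(u)=\min\{1,(u-1)_+\}$. We write $\nu=\nu_0+\nu_1+\nu_2$, where
\[
\nu_0(\ud y)=\big(1-\chi(|y|/(\eps r))\big)\nu(\ud y),\qquad\nu_2(\ud y)=\ind{\ee=0}\,\chi(|y|/R)\,\nu(\ud y).
\]
Accordingly $X_t=X^0_t+X^1_t+X^2_t$ with independent summands, the Gaussian part being included in $X^0_t$. If $\mathbf X$ is unimodal, then so is $\mathbf X^0$. The measure $\nu_1$ has a bounded density. Let $m_j=\nu_j(\RR^d)$ for $j=1,2$, and let $\mu_0$ be the law of $X^0_t$. Expanding the compound Poisson laws, we get
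\begin{equation}\label{eq:dec}
\PP(X_t\in\cdot\,)=e^{-t(m_1+m_2)}\mu_0+H+t\,\nu_1*w,
\end{equation}
where
\[
H=e^{-t(m_1+m_2)}\sum_{k\geq1}\frac{t^k}{k!}\,\nu_2^{*k}*\mu_0,\qquad
w=e^{-tm_1}\,\PP(X^0_t+X^2_t\in\cdot\,)*\sum_{k\geq0}\frac{t^k\nu_1^{*k}}{(k+1)!}.
\]
The measure $w$ is isotropic and has mass at most one. Its Fourier transform is positive, since $(e^a-1)/a>0$ for real $a$. We denote the density of $\mu_0$ by $p_0(t,\cdot)$ and its exponent by $t\psi_0$, and we put
\[
p_1(z)=t\int\nu_1(z-y)\,w(\ud y).
\]
If $\ee=\infty$, then $H=0$.

\begin{lemma}\label{lem:large}
Assume {\rm(R)} with $\ee=0$, and let $\mathbf X$ be unimodal or $d\geq3$. Then for all small $r$, all $t>0$ and $r/2\leq|z|\leq2r$,
\[
H(z)\leq C_R\,e^{-tm_1}\big(t(1+t)^2e^{-tm_2}r^{1/2-d}+t\wedge1\big).
\]
\end{lemma}
\begin{proof}
We may assume that $m_2>0$. In the unimodal case $\nu_2$ has a bounded density. Hence $\nu_2^{*k}*\mu_0$ has a density bounded by $Cm_2^k$, and $H\lesssim e^{-tm_1}(1-e^{-tm_2})$.

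Let $d\geq3$. Since $\nu_2$ lives on $\{|y|\geq R\}$, Lemma \ref{lem:small} with $M=1$ gives $\nu_2*\mu_0(z)\lesssim t$. Next, let $\mathsf U_a$ be the uniform distribution on the sphere of radius $a$. The convolution $\mathsf U_a*\mathsf U_b$ has density
\[
c_d\,(ab)^{-1}|y|^{2-d}(\sin\varphi)^{d-3},
\]
where $\varphi$ is the angle opposite to $|y|$ in the triangle with sides $a,b,|y|$, and the density is zero if there is no such triangle. By the law of sines, $\sin\varphi\leq|y|/a$. Thus $\nu_2^{*2}(y)\lesssim|y|^{-1}$. The function $|y|^{-1}$ is superharmonic, so convolving it with an isotropic probability measure does not increase it. Hence $\nu_2^{*k}*\mu_0(z)\lesssim r^{-1}\leq r^{1/2-d}$ for $k=2,3$.

Finally, by \eqref{eq:J} the function $\widehat\nu_2^{\,4}$ is integrable. So $\nu_2^{*k}*\mu_0$ has a density bounded by $Cm_2^k$ for all $k\geq4$, and these terms contribute at most $Ce^{-tm_1}(t\wedge1)$.
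\end{proof}

\section{Asymptotic behavior of the densities}
In this section $\mathbf X$ is admissible and $r=|x|$.

\subsection{Positive index}
We start with the off-diagonal range.

\begin{proposition}\label{prop:off}
Let $\beta>0$ and $M\geq1$, and let $\eps$ be sufficiently small and fixed. If $r\to\ee$ and $s=t\psi(1/r)\to0$, then
\[
p(t,x)\sim p_0(t,x)+t\nu(x)\qquad\text{and}\qquad p_0(t,x)\lesssim r^{-d}s^M.
\]
\end{proposition}
\begin{proof}
By Lemma \ref{lem:psi}, $t(m_1+m_2)\leq t\Lambda(\eps r)\to0$ and $\EE|X^0_t|^2\lesssim sr^2$. Therefore $w(B_{\delta r})\to1$ for every $\delta>0$. We have $\nu_1\lesssim\nu(r)$ by Potter's bounds, and $\nu_1(rz)/\nu(r)\to|z|^{-d-\alpha}$ uniformly for $1/2\leq|z|\leq2$. Hence $p_1(z)\sim t\nu(x)$ whenever $|z|/r\to1$.

In view of \eqref{eq:dec}, it remains to estimate $p_0$ and, for $\ee=0$, to show that $H\lesssim tr^{1/2-d}$ near $x$. Indeed, $r^{1/2-d}=o(\nu(r))$ in that case. Note also that $t\to0$ if $\ee=0$. Both estimates follow from Lemmas \ref{lem:small} and \ref{lem:large}, unless $\ee=0$, $d\leq2$ and $\mathbf X$ is not unimodal.

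In this last case (D) gives $\psi(u)\gtrsim u^{1/d}$ for $u\geq1$. Since $\psi_0\geq\psi-2(m_1+m_2)$, Potter's bounds yield
\[
\sup_zp_0(t/2,z)\lesssim\int e^{-t\psi(\xi)/2}\,\ud\xi\lesssim r^{-d}s^{-2d/\beta}.
\]
By the semigroup property and the first part of Lemma \ref{lem:small}, for any $M'$, small $\eps$ and $|z|\geq r/2$,
\[
p_0(t,z)\leq2\,\PP\big(|X^0_{t/2}|\geq|z|/2\big)\sup_yp_0(t/2,y)\lesssim r^{-d}s^{-2d/\beta}\big(sr^2/|z|^2\big)^{M'}.
\]
For large $M'$ this is the required bound on $p_0$. It also shows that $p_0(t,z)\lesssim1$ for $|z|\geq R/2$, so the term $k=1$ of $H$ is $O(t)$ near $x$. The sum of the terms with $k\geq2$ has a radial Fourier transform bounded by
\[
Ct^2\,\widehat\nu_2(\xi)^2e^{-t\psi(\xi)}\lesssim t^2|\xi|^{1-d}e^{-t\psi(\xi)}.
\]
By Fourier inversion in polar coordinates and \eqref{eq:J}, its density near $x$ is at most
\[
Ct^2r^{-(d-1)/2}\int_0^\infty u^{-(d-1)/2}e^{-t\psi(u)}\,\ud u\lesssim t\,r^{-(d-1)/2}.
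\]
The last inequality holds for $d=1$ and for $d=2$ because $\psi(u)\gtrsim u^{1/d}$.
\end{proof}

If $\ee=0$ and $\beta>0$, then $e^{-t\psi}$ is integrable and Fourier inversion applies. If $\ee=\infty$, integrability may fail, and we use the following substitute.

\begin{lemma}\label{lem:inv}
Let $\ee=\infty$. Let either $\overline{\mathbf X}=\mathbf X$ and $b=0$, or $\overline{\mathbf X}=\mathbf X^0$ with $\eps r\geq2R$ and $b\in\RR^d$. Denote by $\bar p$ and $\bar\nu$ the density and the L\'evy measure of $\overline{\mathbf X}$. Let $\EE e^{\sprod{b+i\xi}{\overline X_t}}=e^{t\Psi(b+i\xi)}$, and let $K$ be the supremum of $e^{2\sprod by}$ over the support of $\bar\nu$. Then, for large $|x|$ and $t\geq1$,
\[
\Big|\bar p(t,x)-\frac1{(2\pi)^d}\int_{|\xi|\leq1}e^{t\Psi(b+i\xi)-\sprod{b+i\xi}{x}}\,\ud\xi\Big|\leq Ce^{-ct}\big(1+Ke^{t\Psi(b)-\sprod bx}\big),
\]
where $C,c>0$ depend only on $\mathbf X$ and $R$.
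\end{lemma}
\begin{proof}
Let $\nu'$ be the restriction of $\bar\nu$ to $\{|y|>R\}$, let $m$ be its mass, and let $Y_t$ be $\overline X_t$ with these jumps removed. The density of $\nu'$ is bounded, and $m\geq\nu(\{R<|y|\leq2R\})>0$. Write the law of $\overline X_t$ as $\mu'+\mu''$, where
\[
\mu'=e^{-mt}\,\PP(Y_t\in\cdot\,)*(\delta_0+t\nu').
\]
By Lemma \ref{lem:small}, the density of $\mu'$ at large $|x|$ is $O(te^{-mt})$.

Put $z(\xi)=t\int e^{\sprod{b+i\xi}{y}}\nu'(\ud y)$. By symmetry $z(0)\geq mt$. The transform $\int e^{\sprod{b+i\xi}{y}}\mu'(\ud y)$ has modulus at most
\[
e^{t\Psi(b)}e^{-z(0)}(1+z(0))\lesssim e^{t\Psi(b)-ct}.
\]
So for $|\xi|\leq1$ the transform of $\mu''$ equals $e^{t\Psi(b+i\xi)}$ up to this error. For $|\xi|>1$ we have
\[
z(0)-\operatorname{Re}z(\xi)=t\int(1-\cos\sprod\xi y)\cosh\sprod by\,\nu'(\ud y)\geq ct.
\]
Since $|e^z-1-z|\leq|z|^2e^{(\operatorname{Re}z)_+}$, the transform of $\mu''$ is bounded there by $e^{t\Psi(b)-ct}|z(\xi)|^2$. By Plancherel's theorem, $\int|z(\xi)|^2\,\ud\xi\lesssim Kt^2$. Fourier inversion for $e^{\sprod by}\mu''(\ud y)$ completes the proof.
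\end{proof}

Let $a_t=1/\inf\{u\geq0:\psi(u)\geq1/t\}$, with $a_t=0$ if the set is empty. If $a_t>0$, then $t\psi(1/a_t)=1$.

\begin{theorem}\label{thm:pos}
Let $\mathbf X$ be admissible with $\beta>0$. Put $\rho=\max\{|x|,a_t\}$ and $\tau=t\rho^\beta\psi(1/\rho)$. Then
\[
\frac{p(t,x)}{p_\beta(\tau,x)+\ind{\beta=2}\,t\nu(\rho)}\to1
\]
as $|x|\to\infty$, uniformly in $t>0$, if $\ee=\infty$, and as $t+|x|\to0$, $x\neq0$, if $\ee=0$.
\end{theorem}
\begin{proof}
It suffices to consider sequences $(t,x)$ along which $r/a_t$ is bounded or tends to infinity. Let $\Omega=\RR^d$ if $\ee=0$, and $\Omega=\{|\xi|\leq1\}$ if $\ee=\infty$.

\emph{Step 1: $r/a_t$ is bounded.} Then $a=a_t\to\ee$ and $t\psi(\zeta/a)\to|\zeta|^\beta$. By Potter's bounds, $t\psi(\zeta/a)\gtrsim|\zeta|^{\beta/2}$ for $|\zeta|\geq1$, $\zeta\in a\Omega$. If $\ee=\infty$, then $t\to\infty$ and $a\lesssim t^{2/\beta}$. Fourier inversion, or Lemma \ref{lem:inv}, and dominated convergence give
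\[
a^dp(t,x)=\frac1{(2\pi)^d}\int_{a\Omega}e^{-t\psi(\zeta/a)-i\sprod{\zeta}{x/a}}\,\ud\zeta+o(1)=p_\beta(1,x/a)+o(1).
\]
Here $p_\beta(1,x/a)$ is bounded away from zero. Since $\rho/a$ is bounded, $\tau\sim a^\beta$. For $\beta=2$, Lemma \ref{lem:psi} also gives $a^dt\nu(\rho)\to0$. The claim follows by scaling.

From now on $r/a_t\to\infty$, so $\rho=r$. Then $s=t\psi(1/r)\to0$. Indeed, along a subsequence either $a_t\to\ee$ and Potter's bounds apply, or $\ee=\infty$ and $t$ is bounded.

\emph{Step 2: $\beta<2$.} By Lemma \ref{lem:psi} and \eqref{eq:bg}, $t\nu(x)\sim\calA_{d,\beta}r^{-d}s\sim p_\beta(\tau,x)$. We conclude by Proposition \ref{prop:off} with $M=2$.

\emph{Step 3: $\beta=2$.} Put $\kappa=tV(r)/r^2$, $\gamma=\gamma(r)$, $L=\log(1/\gamma)$ and $G(u)=(4\pi u)^{-d/2}e^{-1/(4u)}$. Then
\[
s=\kappa\big(1+O(\gamma^{c_0})\big),\qquad r^dt\nu(x)=\kappa\gamma,\qquad r^dp_2(\tau,x)=G(s).
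\]
Fix an integer $n>\max\{d+2,\alpha,2/c_0\}$, and fix $\eps<c_0/16$ for which Proposition \ref{prop:off} holds with $M=n+2$. We have to show that
\begin{equation}\label{eq:goal}
r^dp_0(t,x)=(1+o(1))G(s)+o(\kappa\gamma).
\end{equation}
If $1/\kappa\leq8L$, then $G(s)\sim G(\kappa)$. If $1/\kappa>8L$, then $G(s)=o(\kappa\gamma)$. In particular, if $\kappa<\gamma^{1/n}$, then \eqref{eq:goal} follows from $r^dp_0(t,x)\lesssim\kappa^{n+2}\leq\kappa^2\gamma$. So we assume that $\kappa\geq\gamma^{1/n}$.

Let $e=x/r$, $\lambda=\min\{1/(2\kappa),4L\}$ and $b=\lambda e/r$, and let $\Psi$ be the Laplace exponent of $\mathbf X^0$. We use the inequality $|\cosh z-1-z^2/2|\leq|z|^4e^{|\operatorname{Re}z|}$, the bound $\int_{\eps r<|y|\leq r}|y|^2\nu(\ud y)\leq\eps^{-2}\calE(r)$, and Lemma \ref{lem:psi}. For $z=\lambda e+i\zeta/\sqrt\kappa$, with $\zeta\in\RR^d$, they give
\[
t\Psi(z/r)=\kappa\sum_jz_j^2+O\Big(\kappa\gamma^{c_0}\big(|z|^2+|z|^4e^{2\eps\lambda}\big)\Big).
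\]
We have $e^{2\eps\lambda}\leq\gamma^{-8\eps}$, $\kappa|z|^4\lesssim L^4+|\zeta|^4\gamma^{-1/n}$ and $8\eps+1/n<c_0$. Hence the error tends to zero for each fixed $\zeta$. With $\xi=\zeta/(r\sqrt\kappa)$, this reads
\begin{equation}\label{eq:tilt}
t\Psi(b+i\xi)-\sprod{b+i\xi}{x}=\kappa\lambda^2-\lambda+i\,\frac{2\kappa\lambda-1}{\sqrt\kappa}\sprod e\zeta-|\zeta|^2+o(1).
\end{equation}
To dominate, note that $\cosh\geq1$ implies
\[
|e^{t\Psi(b+i\xi)}|\leq e^{t\Psi(b)-t\psi_0(\xi)}\lesssim e^{t\Psi(b)-t\psi(\xi)}.
\]
Moreover, $r\sqrt\kappa\to\ee$ and $0\leq V(r)-V(r\sqrt\kappa)\leq\calE(r)/\kappa=o(V(r))$. Thus $t\psi(1/(r\sqrt\kappa))\to1$, and Potter's bounds give $t\psi(\xi)\gtrsim|\zeta|$ for $|\zeta|\geq1$, $\xi\in\Omega$.

Consider
\[
I=\frac{r^d}{(2\pi)^d}\int_\Omega e^{t\Psi(b+i\xi)-\sprod{b+i\xi}x}\,\ud\xi.
\]
If $1/\kappa\leq8L$, then $2\kappa\lambda=1$, and \eqref{eq:tilt} with dominated convergence gives $I\sim G(\kappa)$. Otherwise $\kappa\lambda^2-\lambda\leq-2L$, so $|I|\lesssim\kappa^{-d/2}\gamma^2=o(\kappa\gamma)$, because $n>d+2$.

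For $\ee=0$ we have $r^dp_0(t,x)=I$, and \eqref{eq:goal} follows. For $\ee=\infty$ we have $t\geq\gamma^{1/n}r^2/V(r)\geq r$ for large $r$, because $n>\alpha$. Also $K\leq\gamma^{-16\eps}$ grows at most polynomially in $r$. So the error in Lemma \ref{lem:inv} is $O(e^{-cr/2})=o(t\nu(x))$, and \eqref{eq:goal} follows again.
\end{proof}

\begin{remark}\label{rem:srl}
If $\ee=0$ and $\beta>0$, then $p(t,x)/p(t,0)\to1$ as $x\to0$, uniformly in $t\geq t_0>0$ (cf.\ \cite[Section 3]{cgt}). Indeed, this ratio is the characteristic function of the probability measure proportional to $e^{-t\psi(\xi)}\,\ud\xi$. These measures are tight for $t\geq t_0$, since for large $A$ we have $\int_{|\xi|>A}e^{-t\psi}\leq e^{t_0-t}\int_{|\xi|>A}e^{-t_0\psi}$, while $\int e^{-t\psi}\gtrsim e^{-t}$.
\end{remark}

\begin{corollary}\label{cor:range}
Let $\mathbf X$ be admissible with $\beta=2$, and let $L=\log\big(\psi(1/r)/(r^d\nu(r))\big)$. Along a sequence with $r\to\ee$ and $s=t\psi(1/r)\to0$, we have $p(t,x)\sim t\nu(x)$ if and only if
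\[
\frac1{4s}-L-\Big(1+\frac d2\Big)\log L\to+\infty.
\]
\end{corollary}
\begin{proof}
By Theorem \ref{thm:pos}, the asymptotics holds if and only if $G(s)=o(se^{-L})$. With $u=1/(4s)$, this means that $u-L-(1+d/2)\log u\to+\infty$. Considering separately $u\leq L/2$, $u\geq2L$ and the range in between, we see that $\log u$ may be replaced by $\log L$.
\end{proof}

In this notation the range of \cite{km} is $s=o(e^{-L})$.

\subsection{Index zero}
For $\theta\in(0,d)$, the inverse Fourier transform of $|\xi|^{-\theta}$ is the Riesz kernel $\calK(\theta)|x|^{\theta-d}$. We set
\begin{equation}\label{eq:Phi}
\calK(\theta)=\frac{\Gamma((d-\theta)/2)}{2^\theta\pi^{d/2}\Gamma(\theta/2)},\qquad
\Phi(\theta)=\calK(\theta)-\frac\omega{(2\pi)^d}\cdot\frac\theta{d(d-\theta)}.
\end{equation}
The subtracted term equals $(2\pi)^{-d}\int_{|\xi|\leq1}(|\xi|^{-\theta}-1)\,\ud\xi$. Equivalently,
\[
\Phi(\theta)=\frac{\omega\,\theta}{(2\pi)^dd}\cdot\frac{Q(\theta)-1}{d-\theta},\qquad
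Q(\theta)=\frac{2^{d-\theta}\,\Gamma(1+d/2)\,\Gamma(1+(d-\theta)/2)}{\Gamma(1+\theta/2)}.
\]
On $[1,\infty)$ we have $(\log\Gamma)'\geq\Gamma'(1)>-0.58$, so $\log Q(\theta)\geq(\log2-0.58)(d-\theta)$. As $Q$ is smooth and $Q(d)=1$, the function $\Phi$ extends continuously to $[0,d]$, and $\Phi(\theta)\asymp\theta$ there. The quotients $\Phi(\theta)/\theta$ and $\calK(\theta)/\theta$ extend continuously to $\theta=0$, the latter with value $1/\omega$.

\begin{theorem}\label{thm:zero}
Let $\mathbf X$ be admissible with $\beta=0$. Put $\theta=t\ell(|x|)$ and
\[
q(t,x)=\frac1{(2\pi)^d}\int_{|\xi|\leq1/|x|}\big(e^{-t\psi(\xi)}-e^{-t\psi(1/|x|)}\big)_+\,\ud\xi+|x|^{-d}e^{-t\psi(1/|x|)}\,\Phi(\theta\wedge d).
\]
Then
\[
\lim_{|x|\to\ee}\,\sup_{t>0}\Big|\frac{p(t,x)}{q(t,x)}-1\Big|=0.
\]
\end{theorem}
\begin{proof}
It suffices to consider a sequence $(t,x)$ such that $r\to\ee$, $\theta\to\theta_*\in[0,\infty]$, and $t$ is bounded or tends to infinity. Write $q=q(t,x)$ and
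\[
g(\xi)=e^{t\psi(1/r)-t\psi(\xi/r)}-1,\qquad
D=r^de^{t\psi(1/r)}q=\frac1{(2\pi)^d}\int_{|\xi|\leq1}g_+\,\ud\xi+\Phi(\theta\wedge d).
\]
Note that $D\gtrsim\theta\wedge1$. By Lemma \ref{lem:pi},
\begin{equation}\label{eq:g}
g(\xi)=e^{-\theta(\log|\xi|+o(1))}-1\ \text{ locally uniformly in }\xi\neq0,\qquad
|g(\xi)|\lesssim1\wedge(\theta|\xi|^2)\ \text{ for }|\xi|\geq2.
\end{equation}
By part (ii) of the same lemma, the negative part $g_-$ vanishes on $\{|\xi|\leq1/2\}$, except possibly when $\ee=0$ and $|\xi|\leq u_0r$. There $g_-\lesssim t\wedge1$. Since $t=\theta/\ell(r)$ and $\ell$ varies slowly, we obtain
\begin{equation}\label{eq:gminus}
\int_{|\xi|\leq1/2}g_-\,\ud\xi=o(\theta\wedge1).
\end{equation}

\emph{Step 1: averages.} Let $\delta<1/2$, and let $\phi$ be a smooth radial probability density supported in $\{1-\delta<|z|<1+\delta\}$. We claim that
\begin{equation}\label{eq:avg}
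\limsup\Big|\frac{\EE\phi(X_t/r)}{r^dq}-1\Big|\leq C\delta,
\end{equation}
where $C$ depends only on $d$ and $\theta_*$. Since $\int\widehat\phi=(2\pi)^d\phi(0)=0$, we have
\[
S:=e^{t\psi(1/r)}\,\EE\phi(X_t/r)=\frac1{(2\pi)^d}\int\widehat\phi\,g\,\ud\xi.
\]
Fix $\varrho\in(0,1/2)$. From $|\widehat\phi(\xi)-1|\leq2|\xi|^2$ and \eqref{eq:gminus} we get
\begin{equation}\label{eq:SD}
S-D=\Delta_\varrho+O(\varrho^2D)+o(D),
\end{equation}
where
\[
\Delta_\varrho=\frac1{(2\pi)^d}\Big(\int_{|\xi|>\varrho}\widehat\phi\,g\,\ud\xi-\int_{\varrho<|\xi|\leq1}g_+\,\ud\xi\Big)-\Phi(\theta\wedge d).
\]
Suppose that $\theta_*<d$. By \eqref{eq:g}, $g/\theta$ tends to $g_*(\xi)=(|\xi|^{-\theta_*}-1)/\theta_*$, read as $-\log|\xi|$ if $\theta_*=0$. Dominated convergence and \eqref{eq:Phi} give
\begin{align*}
\lim_{\varrho\to0}\,\lim\frac{\Delta_\varrho}\theta
&=\frac1{(2\pi)^d}\Big(\int\widehat\phi\,g_*\,\ud\xi-\int_{|\xi|\leq1}g_*\,\ud\xi\Big)-\frac{\Phi(\theta_*)}{\theta_*}\\
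&=\frac{\calK(\theta_*)}{\theta_*}\Big(\int\phi(z)|z|^{\theta_*-d}\,\ud z-1\Big)=O(\delta).
\end{align*}
As $\theta\lesssim D$, this and \eqref{eq:SD} prove \eqref{eq:avg}.

If $d\leq\theta_*<\infty$, then $\Delta_\varrho$ is bounded, while $D\to\infty$ by Fatou's lemma. If $\theta_*=\infty$, then $|\Delta_\varrho|\leq C_\phi\varrho^{-\theta(1+o(1))}$, while the shell $\varrho/4\leq|\xi|\leq\varrho/2$ shows that $D\geq c_\varrho(\varrho/2)^{-\theta(1+o(1))}$. In both cases $\Delta_\varrho=o(D)$, and \eqref{eq:avg} follows on letting $\varrho\to0$.

\emph{Step 2: the first two terms of \eqref{eq:dec}.} Fix $\sigma\in(0,1)$. There are $\delta_1>0$ and a neighborhood of $\ee$ in which
\begin{equation}\label{eq:osc}
|\nu(u')/\nu(u)-1|\leq\sigma\qquad\text{whenever }|u'/u-1|\leq\delta_1.
\end{equation}
If $\ee=0$, we decrease $R$ so that this neighborhood contains $(0,4R]$. We claim that, for a small fixed $\eps$ and far enough along the sequence,
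\begin{equation}\label{eq:rest}
e^{-t(m_1+m_2)}p_0(t,z)+H(z)\leq\sigma q\qquad\text{for }r/2\leq|z|\leq2r.
\end{equation}
We have $\Lambda(2\eps r)-\Lambda(r)\sim\ell(r)\log(1/(2\eps))$ and $m_1+m_2\geq\Lambda(2\eps r)$. So for small $\eps$, \eqref{eq:pi} gives
\begin{equation}\label{eq:mass}
t(m_1+m_2)\geq t\psi(1/r)+\theta.
\end{equation}
Next, eventually $\EE|X^0_t|^2\leq2d\,tV(2\eps r)\leq4\eps^2r^2\theta$. By Lemma \ref{lem:small} with $M=1$, the first term in \eqref{eq:rest} is at most
\[
C\eps^2\theta e^{-\theta}r^{-d}e^{-t\psi(1/r)}\leq C'\eps^2q,
\]
where $C'$ depends only on $d$. We fix $\eps$ so that $C'\eps^2\leq\sigma/2$.

For $\ee=0$ it remains to check that both terms in the bound of Lemma \ref{lem:large} are $o(q)$. By \eqref{eq:mass}, the first one, multiplied by $r^de^{t\psi(1/r)}$, is at most
\[
C_R\,\theta(1+\theta)^2e^{-\theta}\big(1+1/\ell(r)\big)^3r^{1/2}=o(\theta\wedge1).
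\]
If $t$ is bounded, the second term is dominated by the first. If $t\to\infty$, put $c_1=\nu(\{R/2<|y|\leq R\})/3$. Then $m_1\geq3c_1$, and $\psi(1/r)\geq2c_1$ for small $r$ by the Riemann--Lebesgue lemma. Since $\psi\leq c_1$ in a neighborhood of the origin, the integral in the definition of $q$ shows that $q\gtrsim e^{-c_1t}$. Thus $e^{-tm_1}=o(q)$, and \eqref{eq:rest} is proved.

\emph{Step 3: slow oscillation of $p_1$.} Let $\delta\leq\eps\min\{\delta_1,1/2\}$ and $|z-x|\leq\delta r$. By \eqref{eq:osc} and the Lipschitz continuity of $\chi$, for all $y$,
\[
|\nu_1(z-y)-\nu_1(x-y)|\leq\sigma\nu_1(x-y)+C_\eps\,\delta\,\nu(r)\ind{|y|<2r}+\ind{\ee=0}C_R\,r\,\ind{|y|<4R}.
\]
Consequently,
\begin{equation}\label{eq:p1}
|p_1(z)-p_1(x)|\leq\sigma p_1(x)+C_\eps\,\delta\,t\nu(r)\,w(B_{2r})+\ind{\ee=0}C_R\,r\,t\,w(B_{4R}).
\end{equation}
The last two terms can be compared with $p_1(x)$. By symmetry, the half-space $\{y:\sprod xy\leq0\}$ carries at least half of the $w$-mass of every ball centered at the origin, and $|x-y|\geq r$ on this half-space. Therefore
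\[
p_1(x)\geq c\,t\nu(r)\,w(B_{2r})\qquad\text{and, if }\ee=0,\qquad p_1(x)\geq c_R\,t\,w(B_{R/2}).
\]
Furthermore, $w(B_{4R})\lesssim w(B_{R/2})$. To see this, let $f=\mathbf 1_{B_{R/4}}*\mathbf 1_{B_{R/4}}$. Both $\widehat f$ and $\widehat w$ are non-negative, so $\int f(y-y_0)\,w(\ud y)\leq\int f\,\ud w$ for every $y_0$. Hence $w(B(y_0,R/4))\lesssim w(B_{R/2})$, and we cover $B_{4R}$ by boundedly many such balls.

We now fix $\delta\leq\sigma$ small enough. Since $p_1$ is radial, \eqref{eq:p1} shows that eventually
\[
|p_1(z)-p_1(x)|\leq3\sigma p_1(x)\qquad\text{whenever }\big||z|-r\big|\leq\delta r.
\]
Together with \eqref{eq:dec} and \eqref{eq:rest}, this means that on this shell $X_t$ has a density equal to $(1+O(\sigma))p_1(x)+O(\sigma)q$. Averaging against $\phi$ and using \eqref{eq:avg}, we get $p_1(x)=(1+O(\sigma))q$ for small $\sigma$. Hence $p(t,x)=(1+O(\sigma))q$. The implied constants depend only on $d$ and $\theta_*$, and $\sigma$ is arbitrary.
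\end{proof}

\begin{corollary}\label{cor:riesz}
Let $\mathbf X$ be admissible with $\beta=0$, and let $r\to\ee$.
\begin{enumerate}
\item[(i)] If $\liminf\theta\geq d$, then $p(t,x)$ is asymptotic to the first term of $q(t,x)$.
\item[(ii)] Let $\vartheta<d$. If $\ee=\infty$, assume that $t\ell(u)\leq\vartheta$ for all $u\geq r$. If $\ee=0$, assume this for $r\leq u\leq R$, and assume that $t$ is bounded. Then
\[
p(t,x)\sim\calK(\theta)\,|x|^{-d}e^{-t\psi(1/|x|)}.
\]
If moreover $\theta\to0$, then $p(t,x)\sim t\nu(x)e^{-t\psi(1/|x|)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (i) we have seen that $D\to\infty$. In case (ii), for $u\geq r$, with $u\leq R$ if $\ee=0$, \eqref{eq:pi} gives
\[
\psi(1/r)-\psi(1/u)\leq\int_r^u\ell(v)\frac{\ud v}v+C\big(\ell(r)+\ell(u)\big).
\]
For $\ee=0$ and $u>R$, the left-hand side is at most $\int_r^R\ell(v)\frac{\ud v}v+C\ell(r)+\Lambda(R)$. Take $u=r/|\xi|$ with $|\xi|\leq1$. Then $t\psi(1/r)-t\psi(\xi/r)$ is at most $\vartheta\log(1/|\xi|)+C$. By Potter's bounds it is also at most $C_\delta\theta|\xi|^{-\delta}$, for any $\delta>0$. Hence $g_+(\xi)\lesssim\theta|\xi|^{-\vartheta-\delta}$, and dominated convergence with \eqref{eq:Phi} gives $D\sim\calK(\theta)$.
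\end{proof}

The hypothesis of (ii) holds, with $\theta\to0$, if $t\psi(1/r)\to0$, and also if $\ee=0$, $\ell$ is bounded and $t\to0$. These are the two ranges treated in \cite{grt}.

\subsection{Necessity of the assumptions}
Condition (D) depends only on $d$, on $\nu$ near $\ee$ and, if $\ee=0$, on $\eta$. The next theorem shows that it is necessary if the formulas are to hold for all isotropic processes with these data.

\begin{theorem}\label{thm:sharp}
Suppose that $\mathbf X$ satisfies {\rm(R)} but not {\rm(D)}. Then there is an isotropic L\'evy process with the same L\'evy density near $\ee$, and with the same $\eta$ if $\ee=0$, for which the conclusion of Theorem \ref{thm:pos} (if $\beta>0$) or of Theorem \ref{thm:zero} (if $\beta=0$) is false.
\end{theorem}
\begin{proof}
If $\ee=\infty$, then $d=1$. The compound Poisson process with L\'evy measure $\ind{|y|>R}\nu(\ud y)+\delta_1+\delta_{-1}$ has an atom at every integer at every positive time.

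Let $\ee=0$, so that $d\leq2$. We have
\begin{equation}\label{eq:liminf}
\liminf_{u\to0}u^{1/d}h(u)=0.
\end{equation}
For $\beta>0$ this follows from Lemma \ref{lem:psi} and the failure of (D), and for $\beta=0$ from $h(u)\lesssim u^{-1/4}$. Let $\widetilde{\mathbf X}$ be the sum of $\mathbf X$ and an independent compound Poisson process with L\'evy measure $\mathsf U_1+\sum_{k\geq1}2^{-k}\mathsf U_{1+2^{-k}}$. Fix $k$, let $u$ be small, and put
\[
t=\min\big\{1/(2h(u)),\,u^{1/(2d)}\big\}.
\]
Then $\PP(|X_t|\leq u)\geq1/2$. With probability at least $c_kt^2$, the added process makes exactly two jumps by time $t$, of lengths $1$ and $1+2^{-k}$. Given this, their sum has length in $[2^{-k},2^{-k}+u]$ with probability at least $c_ku^{(d-1)/2}$. Indeed, for $d=1$ the jumps need only have opposite signs, and for $d=2$ their angle need only be within $c_k\sqrt u$ of $\pi$.

The shell $\{||x|-2^{-k}|\leq2u\}$ has volume $O(u)$. Hence at some point $x$ of this shell the density $\tilde p$ of $\widetilde{\mathbf X}$ satisfies
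\[
\frac{\tilde p(t,x)}t\geq c_k\,t\,u^{(d-3)/2}=c_k\,t\,u^{-1/d}.
\]
By \eqref{eq:liminf}, the right-hand side is unbounded as $u\to0$, while $t\to0$. On the other hand, the approximations in Theorems \ref{thm:pos} and \ref{thm:zero} are $O(t)$ as $t\to0$, locally uniformly in small $x\neq0$. Since $k$ is arbitrary, the proof is complete.
\end{proof}

We now turn to the necessity of (R). We use the Drasin--Shea theorem (\cite[Theorem 6.2]{ds}, see also \cite[Theorem 5.2.1]{bgt}) in the following form. Let $K\geq0$ be such that $\int_0^\infty u^{-z-1}K(u)\,\ud u$ is finite for $z\in(z_1,z_2)$ and tends to infinity at both ends of this interval. Let $f\geq0$ be measurable and locally bounded, vanish near zero, and satisfy $f(\lambda u)\gtrsim f(u)>0$ for $\lambda\in[1,2]$ and large $u$. Assume that $\iota=\limsup_{u\to\infty}\log f(u)/\log u$ lies in $(z_1,z_2)$. If $f(u)^{-1}\int_0^\infty K(u/v)f(v)\frac{\ud v}v$ has a limit in $(0,\infty)$ as $u\to\infty$, then $f$ varies regularly at infinity with index $\iota$.

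\begin{theorem}\label{thm:equiv}
Let $\mathbf X$ be any non-zero isotropic L\'evy process in $\RR^d$, where $d\geq2$ if $\ee=\infty$ and $d\geq3$ if $\ee=0$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] {\rm(R)} holds with $\beta\in(0,2)$;
\item[(ii)] the limit \eqref{eq:cgt} exists and equals some $c\in(0,\infty)$;
\item[(iii)] near $\ee$ the measure $\nu$ has a density with $\nu(x)\sim c|x|^{-d}\psi(1/|x|)$ for some $c\in(0,\infty)$.
\end{enumerate}
In this case $c=\calA_{d,\beta}$.
\end{theorem}
\begin{proof}
Proposition \ref{prop:off} with $M=2$ and Lemma \ref{lem:psi} show that (i) implies (ii), with $c=\calA_{d,\beta}$. As $t\to0$, the measures $t^{-1}\PP(X_t\in\cdot\,)$ converge vaguely to $\nu$ on $\RR^d\setminus\{0\}$. So (ii) implies (iii).

Assume (iii). For $d\geq2$ we have $1-J(u)\asymp1\wedge u^2$, and hence $\ell(r)\asymp\psi(1/r)\asymp h(r)$ near $\ee$. The function $h$ is non-increasing and $r^2h(r)$ is non-decreasing. Integrating $\nu$ over $\{r/2<|y|<r\}$ and over $\{r<|y|<2r\}$, we therefore get $V(r)/r^2\gtrsim h(r)$ and $\Lambda(r)\gtrsim h(r)$. Since $h'(r)=-4dV(r)/r^3$, there is $\delta>0$ such that near $\ee$
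\[
\delta\leq-\frac{rh'(r)}{h(r)}=2\Big(1-\frac{\Lambda(r)}{h(r)}\Big)\leq2-\delta.
\]
It follows that $\eta=0$ if $\ee=0$. It also follows that the Gaussian part and the part of $\nu$ away from $\ee$ contribute $o(h(r))$ to $\psi(1/r)$.

For $\ee=\infty$ we apply the Drasin--Shea theorem to $f(u)=\ell(u)\ind{u>R}$ and $K(u)=1-J(1/u)$, with $R$ large and $(z_1,z_2)=(-2,0)$. For $\ee=0$ we apply it to $f(u)=\ell(1/u)\ind{u>1/R}$ and $K=1-J$, with $R$ small and $(z_1,z_2)=(0,2)$. In both cases $\ell$ varies regularly at $\ee$ with index in $(-2,0)$, which is (i).
\end{proof}

\subsection{Examples}
\begin{example}
Let $\psi(\xi)=\log(1+|\xi|^\varsigma)$ with $\varsigma\in(0,2]$, the exponent of the geometric stable process. Then $\ell(r)\to\varsigma$ as $r\to0$, see \cite{grt}, and $t=d/\varsigma$ is the critical time. If $c\neq0$ is fixed and $t=d/\varsigma+c/\log(1/|x|)$, then Corollary \ref{cor:riesz}(i) gives
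\[
\lim_{x\to0}\frac{p(t,x)}{\log(1/|x|)}=\frac\omega{(2\pi)^d}\cdot\frac{1-e^{-\varsigma c}}{\varsigma c}.
\]
\end{example}

\begin{example}
Let $d\geq2$, and let $\mathbf X$ be any isotropic process with $\nu(x)=\omega^{-1}|x|^{-d}\log^{-2}|x|$ for large $|x|$. Then $\theta=t/\log^2|x|$. For every $\vartheta<d$, uniformly in $0<t\leq\vartheta\log^2|x|$,
\[
p(t,x)\sim\calK(\theta)\,e^{-b_d\theta}\,|x|^{-d}e^{-t/\log|x|}\qquad\text{as }|x|\to\infty.
\]
For $t\geq d\log^2|x|$ the first term of \eqref{eq:zero} gives the asymptotics. The condition $t\psi(1/|x|)\to0$ covers only $t=o(\log|x|)$.
\end{example}

\begin{example}
Let $d\geq2$, and let $\mathbf X$ be any isotropic process with $\nu(x)=|x|^{-d-2}$ for large $|x|$. By Corollary \ref{cor:range}, for
\[
t=\frac{c\,|x|^2}{\log|x|\,\log\log|x|},\qquad|x|\to\infty,
\]
the relation $p(t,x)\sim t\nu(x)$ holds if $0<c<d/(2\omega)$ and fails if $c>d/(2\omega)$.
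\end{example}

\end{document}
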